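\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\mfrak}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\lcd}{lcd}

\begin{document}
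\title[Perverse coherent t-structures on noncommutative threefolds]{Perverse coherent t-structures on noncommutative projective threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vit\'oria described perverse coherent t-structures through torsion theories and proposed, for certain noncommutative planes, to measure perversities by Gelfand-Kirillov dimension. We prove that, in characteristic zero, perverse coherent t-structures defined by this dimension exist on every noncommutative projective scheme with a balanced dualising complex whose growth and cohomological dimensions are at most three. Nothing is assumed about singularities or polynomial identities. The main step shows that the dualising complex is Auslander and Cohen-Macaulay, which answers a question of Yekutieli and Zhang in this range.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Kbb$ be a field and $R$ a left and right noetherian connected graded $\Kbb$-algebra. The coherent sheaves on the noncommutative projective scheme of $R$ (\cite{AZ}) are the objects of $tails(R)$, the category $gr(R)$ of finitely generated graded right modules taken modulo the finite dimensional ones. We write $\pi$ for the quotient functor and $\Ocal=\pi R$. A nonzero object $\pi M$ has dimension $\dim \pi M=\GK M-1$, and $\dim 0=-\infty$. A \textit{perversity} will be a map $p:\mathbb{N}\rightarrow\Zbb$ such that
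\begin{equation}\label{def perv}
p(d)-1\leq p(d+1)\leq p(d),\quad \forall d\geq 0.
\end{equation}
It determines a full subcategory
$$\Dcal^{p,\leq 0}=\left\{F\in\Dcal^b(tails(R)):\ i\leq p(\dim H^i(F)) \text{ whenever } H^i(F)\neq 0\right\}.$$
For commutative $R$, this is the aisle of a t-structure (\cite{BBD}), the perverse coherent t-structure of Deligne (\cite{AB}, \cite{Ka}). Vit\'oria (\cite{Vi}) rebuilt these aisles by iterating the tilting process of Happel, Reiten and Smal\o\ (\cite{HRS}). He also used this process to define quasi-coherent analogues on some noncommutative planes which are finite over their centres. What is hard is to keep the truncations coherent. In commutative geometry this comes from the way in which duality interacts with dimension of support.

Duality is available for many noncommutative $R$, in the form of a balanced dualising complex $\omega$ (\cite{Ye}). By \cite{VdB}, it exists precisely when $R$ satisfies, on both sides, the condition $\chi$ of \cite{AZ} and has finite local cohomological dimension $\lcd R$. The interaction with dimension is expressed by two further conditions, imposed on all finitely generated graded left or right modules $M\neq 0$.
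\begin{enumerate}
\item $\omega$ is \textit{Auslander} if $\Ext_R^{-j}(N,\omega)=0$ for every graded submodule $N$ of $\Ext_R^{-i}(M,\omega)$ and all $j>i$.
\item $\omega$ is \textit{Cohen-Macaulay} if $\max\{i:\Ext_R^{-i}(M,\omega)\neq 0\}=\GK M$.
\end{enumerate}
The second one contains Grothendieck's vanishing theorem for $tails(R)$. Yekutieli and Zhang ask, at the end of the introduction of \cite{YZ1}, whether a rigid (in particular, a balanced) dualising complex is always Auslander. Our main theorem settles both conditions for schemes of dimension at most three.
\\

\noindent\textbf{Theorem} (Theorem \ref{main})
\textit{Let $R$ be a noetherian connected graded algebra over a field of characteristic zero, with a balanced dualising complex $\omega$. Suppose that
$$\GK R\leq 4\quad\text{and}\quad\lcd R\leq 4.$$
Then $\omega$ is Auslander and Cohen-Macaulay. Moreover, for every perversity $p$, the subcategory $\Dcal^{p,\leq 0}$ is the aisle of a bounded t-structure in $\Dcal^b(tails(R))$.}
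\\

The algebra may have nilpotent ideals, infinite global or injective dimension, and generators in any degrees. The bound on $\GK R$ is sharp: both the Cohen-Macaulay property and the t-structures can fail when $\GK R=5$ (remark \ref{sharp}). The characteristic is used only to obtain Hilbert polynomials, and it is irrelevant for factors of noetherian Artin-Schelter (AS for short) regular algebras. As a consequence of the theorem, a noetherian AS-Gorenstein algebra in characteristic zero is Auslander-Gorenstein and Cohen-Macaulay if its injective and Gelfand-Kirillov dimensions are at most four. The same holds if they are at most five and there is a regular normal element of positive degree (corollary \ref{gorenstein}).

The two conditions were known for AS-regular algebras of dimension three (\cite{ATV}, \cite{Le}). They were also known for algebras which are PI, are fully bounded or have enough normal elements (\cite{StZ}, \cite{Zh}, \cite{YZ1}). See \cite{Ro} for a survey of the regular case. For the latter classes one can cut an arbitrary module down to one of dimension exactly one less and argue by induction. This is not possible in general, since $tails(R)$ may have simple objects of positive dimension. We use instead the parity of the degree of a Hilbert polynomial, an idea of Artin, Tate and Van den Bergh (\cite{ATV}, section 4). We combine it with two lemmas on sections in very negative degree, one giving a lower bound and the other an upper bound. The method does not decide whether the hypothesis on $\lcd R$ follows from the one on $\GK R$, and it does not treat algebras of dimension five in general.

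Section 2 sets up duality and Hilbert polynomials. In section 3 we show, in any dimension, that the Auslander and Cohen-Macaulay conditions allow the iterated tilting of \cite{Vi} to be carried out within $\Dcal^b(tails(R))$. Section 4 proves the main theorem, and section 5 applies it to algebras of higher dimension.

\section{Duality and Hilbert polynomials for graded modules}
From now on, $R$ is a noetherian connected graded $\Kbb$-algebra with a balanced dualising complex $\omega$, and $\mfrak=R_{\geq 1}$. Modules, ideals and elements are graded. All our hypotheses are left-right symmetric, and results stated for $R$ will also be used for $R^{op}$. We write $(-)^*$ for the graded $\Kbb$-dual and $\Gamma_*$ for the right adjoint of $\pi$, defined on the quotient $Tails(R)$ of the category $Gr(R)$ of all graded modules. For $M$ in $tails(R)$, let $h^i(M)=\dim_\Kbb\Ext^i(\Ocal,M)$. We will use the following known facts.

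\begin{enumerate}
\item[(F1)] The cohomologies of $\omega$ are bimodules, finitely generated on each side. The functor $\RHom_R(-,\omega)$ is a duality between $\Dcal^b(gr(R))$ and $\Dcal^b(gr(R^{op}))$, and
$$E^i(M):=\Ext_R^{-i}(M,\omega)\cong H^i_\mfrak(M)^*$$
for $M$ in $gr(R)$ (\cite{Ye}, \cite{VdB}). These modules vanish unless $0\leq i\leq \lcd R$, where $\lcd R$ is the largest $i$ with $H^{-i}(\omega)\neq 0$.
\item[(F2)] We have $\Ext^i(\Ocal,\pi M(m))\cong H^{i+1}_\mfrak(M)_m$ for $i\geq 1$. The map $M\rightarrow\Gamma_*\pi M$ has kernel $H^0_\mfrak(M)$ and cokernel $H^1_\mfrak(M)$ (\cite{AZ}, section 7).
\item[(F3)] A factor ring $R/I$ again has a balanced dualising complex. The local cohomology of an $R/I$-module is the same over $R/I$ and over $R$ (\cite{AZ}, section 8, and \cite{VdB}).
\end{enumerate}

The functor $\RHom_R(-,\omega[-1])$ preserves complexes with finite dimensional cohomology. It therefore induces a duality $\Dbb$ between $\Dcal^b(tails(R))$ and $\Dcal^b(tails(R^{op}))$. For $M$ in $tails(R)$ we put
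$$K^iM:=H^{-i}(\Dbb M),\quad\text{so that}\quad K^i(\pi N)=\pi E^{i+1}(N).$$
By (F2), a module representing $K^iM$ has dimension $h^i(M(-m))$ in degree $m$, for $m\gg 0$. The isomorphism $\Dbb\Dbb M\cong M$ gives a spectral sequence whose second page consists of the objects $K^aK^bM$. Its differentials go from position $(a,b)$ to position
\begin{equation}\label{ss}
(a-r,\,b-r+1),\quad r\geq 2,
\end{equation}
and its limit vanishes in all positions with $a\neq b$. There is a spectral sequence of the same shape in $gr(R)$, with terms $E^aE^b(M)$.

\begin{remark}\label{corner}
Let $c$ be the largest integer with $K^cM\neq 0$. No differential enters or leaves the position $(0,c)$. Hence, if $c\geq 1$, then $K^0K^cM=0$. In the same way, let $M$ be in $gr(R)$ and suppose that the largest $c$ with $E^c(M)\neq 0$ is positive. Then $E^c(M)$ has no nonzero finite dimensional submodule.
\end{remark}

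The next observation will be used twice.

\begin{lemma}\label{truncations}
For each $n\geq 0$ there is $N\geq 0$ such that, for all $m\geq 1$, the terms $F_0,\dots,F_n$ of the minimal free resolution of $R_{\geq m}(m)$ are generated in degrees between $0$ and $N$.
\end{lemma}
\begin{proof}
Let $N$ bound the degrees occurring in the finite dimensional spaces $\Tor^R_i(\Kbb,\Kbb)$, for $i\leq n+1$. We have $\Tor_i^R(R_{\geq m},\Kbb)\cong\Tor_{i+1}^R(R/R_{\geq m},\Kbb)$. The left hand side lies in degrees at least $m$. For $i\leq n$, the right hand side lies in degrees less than $m+N$, because $R/R_{\geq m}$ has composition factors $\Kbb(-j)$ with $j<m$.
\end{proof}

For $M$ in $tails(R)$ and $m\in\Zbb$, let $\chi_M(m)=\sum_i(-1)^ih^i(M(m))$. This is additive in $M$. For $m\gg 0$ it is the Hilbert function of any module in $gr(R)$ representing $M$.

\begin{definition}
We say that $R$ is \textit{numerically finite} if the functions $\chi_M$, for $M$ in $tails(R)$ or in $tails(R^{op})$, span a finite dimensional $\mathbb{Q}$-vector space.
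\end{definition}

By (F3), this property passes to factor rings. In the following proof, the splitting of a truncated resolution is borrowed from \cite{BV}, section 4.

\begin{proposition}\label{num finite}
If $\Kbb$ has characteristic zero, or if $R$ is a factor of a noetherian AS-regular algebra, then $R$ is numerically finite.
\end{proposition}
\begin{proof}
It is enough to find a nontrivial finite relation $\sum_m c_m\chi_M(-m)=0$, with rational coefficients, which holds for all $M$. Indeed, applying it to the shifts of $M$ shows that all the functions $\chi_M$ satisfy one linear recurrence on $\Zbb$. For an AS-regular algebra, the finite free resolution of $\Kbb$ becomes exact in $tails(R)$ and gives such a relation.

Suppose that $\Kbb$ has characteristic zero. Let $n=\lcd R$, let $N$ be as in lemma \ref{truncations}, and put $G=\bigoplus_{j=0}^N\Ocal(-j)$. Given $m\geq 1$, let $F$ be the image under $\pi$ of the complex $F_n\rightarrow\dots\rightarrow F_0$ from that lemma. There is a triangle
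$$Z[n]\longrightarrow F\longrightarrow\Ocal(m)\longrightarrow Z[n+1]$$
with $Z$ in $tails(R)$. Its last map vanishes by (F2), so $\Ocal(m)$ is a direct summand of $F$. Adding summands to the terms of $F$, we see that $\Ocal(m)$ is a direct summand, in $\Dcal(Tails(R))$, of a complex $G^{r_n}\rightarrow\dots\rightarrow G^{r_0}$.

The dg algebra $\Lambda=\RHom(G,G)$ has finite dimensional total cohomology. By the above, the dg module $L_m=\RHom(G,\Ocal(m))$ is a homotopy direct summand of a twisted module $(\bigoplus_{i=0}^n\Lambda^{r_i}[i],d+\alpha)$, where the matrix $\alpha$ is strictly triangular with respect to the $n+1$ blocks. Let $\varepsilon$ be the corresponding homotopy idempotent. Shklyarov's formula (\cite{Sh}, Theorem 1) states that the Euler class $eu(L_m)$ in the Hochschild homology $HH_0(\Lambda)$ is represented by the cycle
$$\sum_{l\geq 0}\ \sum_{j_0,\dots,j_l}\pm\,\varepsilon_{j_0j_1}[\alpha_{j_1j_2}|\dots|\alpha_{j_lj_0}].$$
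The terms with $l>n$ vanish. Thus the cycle lies in the subcomplex $\bigoplus_{l\leq n}\Lambda\otimes\Lambda[1]^{\otimes l}$ of the Hochschild complex. This subcomplex has finite dimensional cohomology and does not depend on $m$. Hence there is a nontrivial relation $\sum_mc_m\,eu(L_m)=0$ with $c_m\in\Kbb$.

For $M$ in $tails(R)$, the dg module $\RHom(G,M)$ has finite dimensional cohomology. So $-\otimes_\Lambda\RHom(G,M)^*$ is a dg functor from perfect $\Lambda$-modules to perfect $\Kbb$-modules, and it sends $L_m$ to $\RHom(\Ocal(m),M)^*$. Euler classes are natural with respect to dg functors, and over $\Kbb$ they are Euler characteristics (\cite{Sh}, sections 1.2 and 1.3). Therefore $\sum_mc_m\chi_M(-m)=0$ in $\Kbb$, for all $M$. These are linear equations in the $c_m$ with integer coefficients. Since $\Kbb$ has characteristic zero, they have a nontrivial rational solution.
\end{proof}

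\textit{For the rest of the paper we assume that $R$ is numerically finite.} The functions $\chi_M$ are integer valued, so they generate a free abelian group of finite rank, on which the shift acts as an automorphism. Noetherian connected graded algebras have subexponential growth (\cite{SZ}). Hence the eigenvalues of this automorphism have absolute value at most one and, by Kronecker's theorem, they are roots of unity. It follows that there is $q\geq 1$ such that every $\chi_M$ is given by a polynomial on each residue class modulo $q$. We define the \textit{Hilbert polynomial} $P_M\in\mathbb{Q}[x]$ to be the average of these $q$ polynomials.

\begin{lemma}\label{hilbert}
The polynomial $P_M$ is additive in $M$, and $P_{M(1)}(x)=P_M(x+1)$. If $M\neq 0$, it has degree $\dim M$ and positive leading coefficient. The coefficients of all the $P_M$ have a common denominator. Finally,
\begin{equation}\label{reciprocity}
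P_M(-x)=\sum_{i\geq 0}(-1)^iP_{K^iM}(x).
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is clear. The second holds because each of the $q$ polynomials is nonnegative for $x\gg 0$. The third holds because the $P_M$ generate a finitely generated subgroup of $\mathbb{Q}[x]$. The last one follows from the equality $\chi_M(-m)=\sum(-1)^i\chi_{K^iM}(m)$, valid for $m\gg 0$.
\end{proof}

Equation (\ref{reciprocity}) is a form of the functional equation for Hilbert series in \cite{ATV} and \cite{JZ}. We can now reformulate the two conditions of the introduction.

\begin{definition}
An object $M$ of $tails(R)$ is \textit{good} if
\begin{enumerate}
\item[(a)] $\dim K^iM\leq i$, for all $i\geq 0$;
\item[(b)] $K^iM=0$, for all $i>\dim M$.
\end{enumerate}
\end{definition}

Good objects are closed under shifts and extensions. A direct summand of a good object is good if it has the same dimension. By (F3), being good over a factor ring of $R$ is the same as being good over $R$.

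\begin{lemma}\label{good}
For $M\neq 0$ in $gr(R)$, the object $\pi M$ is good if and only if
\begin{equation}\label{module bounds}
\GK E^i(M)\leq i,\ \forall i\geq 0,\quad\text{and}\quad E^i(M)=0,\ \forall i>\GK M.
\end{equation}
Moreover, $\omega$ is Auslander and Cohen-Macaulay if and only if all objects of $tails(R)$ and of $tails(R^{op})$ are good.
\end{lemma}
\begin{proof}
Clearly (\ref{module bounds}) implies that $\pi M$ is good. Conversely, let $\pi M$ be good. The first half of (\ref{module bounds}) follows from (a), as $E^0(M)$ is finite dimensional. Let $c$ be maximal with $E^c(M)\neq 0$. If $c>\GK M$, then $E^c(M)$ is finite dimensional by (b), contradicting remark \ref{corner}. This proves (\ref{module bounds}).

In fact $c=\GK M$. This is clear if $\pi M=0$. Otherwise, (\ref{reciprocity}) shows that some $K^i\pi M$ has dimension at least $\dim\pi M$, and then $i\geq\dim\pi M$ by (a). So $\omega$ is Cohen-Macaulay if all objects are good. Finally, when $\omega$ is Cohen-Macaulay, the second half of (\ref{module bounds}) holds and the Auslander condition is equivalent to the first half.
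\end{proof}

\section{Perverse t-structures via duality}
In this section we assume that $\omega$ is Auslander and Cohen-Macaulay, with no bound on the dimension. We denote the standard t-structure by $(\Dcal_0^{\leq 0},\Dcal_0^{\geq 0})$ and its truncations by $\tau^{\leq i}$ and $\tau^{\geq i}$. Following \cite{Vi}, we work with chains of hereditary torsion classes. In the noetherian category $tails(R)$, these are the Serre subcategories.

\begin{definition}\label{chain}
Let $S=(\Tcal_i)_{i\in\Zbb}$ be a descending chain of Serre subcategories of $tails(R)$, with $\Tcal_i=tails(R)$ for $i\ll 0$ and $\Tcal_i=0$ for $i\gg 0$. We call $S$ a \textit{perverse chain} if, whenever $\Tcal_i$ contains an object of dimension $d\geq 0$, the class $\Tcal_{i-r}$ contains all objects of dimension at most $d+r$, for every $r\geq 1$. We write
$$\Dcal^{S,\leq 0}=\left\{F\in\Dcal^b(tails(R)):\ H^i(F)\in\Tcal_i,\ \forall i\in\Zbb\right\}.$$
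\end{definition}

This is a uniform, and stronger, version of the pointwise conditions used in \cite{AB}, \cite{AJS} and \cite{Vi}. A perversity $p$ gives a perverse chain $S$ with $\Dcal^{S,\leq 0}=\Dcal^{p,\leq 0}$: let $\Tcal_i$ consist of zero and of the objects $M$ with $p(\dim M)\geq i$. The \textit{dual perversity} is $\bar p(d)=-d-p(d)$.

\begin{lemma}\label{coaisle}
Let $p$ be a perversity and $F$ an object of $\Dcal^b(tails(R))$. The following are equivalent:
\begin{enumerate}
\item $\Hom(N[-i],F)=0$, for all $N\neq 0$ in $tails(R)$ and all $i<p(\dim N)$;
\item $\Dbb F$ lies in $\Dcal^{\bar p,\leq 0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (2), and let $N$ and $i$ be as in (1), with $d=\dim N$. We have $\Hom(N[-i],F)\cong\Hom(\Dbb F,(\Dbb N)[i])$. So it is enough to show that
$$\Hom(H,(\Dbb N)[i+j])\cong\Hom(N,(\Dbb H)[i+j])$$
vanishes for every $H$ in $tails(R^{op})$ of dimension $e\geq 0$ and every $j\leq\bar p(e)$. By (b), the left hand side vanishes if $i+j<-d$, and the right hand side vanishes if $i+j<-e$. One of the two applies, since (\ref{def perv}) gives $i+j<p(d)-p(e)-e\leq-\min(d,e)$.

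Assume (1), put $G=\Dbb F$ and suppose that (2) fails. Among the integers $j$ with $H^j(G)\neq 0$ and $j>\bar p(\dim H^j(G))$, choose one for which $e=\dim H^j(G)$ is maximal. Since $\bar p$ is nonincreasing, all cohomologies of $G'=\tau^{\geq j}G$ have dimension at most $e$. The complex $\Dbb G'$ is an iterated extension of the objects $K^aH^l(G)$, placed in degree $-a-l$, where $l\geq j$ and $0\leq a\leq e$. By (a), its cohomologies have dimension at most $e$, and those in degrees greater than $-e-j$ have dimension less than $e$.

As $-e-j<p(e)$ and $p$ is nonincreasing, (1) gives $\Hom(\tau^{\leq -e-j}\Dbb G',F)=0$. Hence the map $\Dbb G'\rightarrow F$ factors through $V=\tau^{\geq -e-j+1}\Dbb G'$. Dually, the map $G\rightarrow G'$ factors through $\Dbb V$, whose cohomologies have dimension less than $e$. This is impossible, because $G\rightarrow G'$ induces an isomorphism on $H^j$.
\end{proof}

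Recall the tilting theorem of \cite{HRS}, Proposition I.2.1. Let $\Ucal$ be the aisle of a bounded t-structure and $\Tcal$ a torsion class in its heart. Then the objects $F$ which fit in a triangle $U\rightarrow F\rightarrow T[-1]\rightarrow U[1]$, with $U\in\Ucal$ and $T\in\Tcal$, form the aisle of a bounded t-structure. We call it the \textit{HRS-tilt} at $\Tcal$. The induction below, including its first step, follows section 3 of \cite{Vi}. There the torsion subobjects are obtained from infinite coproducts, and here we obtain them from duality.

\begin{theorem}\label{perverse}
Suppose that $\omega$ is Auslander and Cohen-Macaulay. For every perverse chain $S$, the subcategory $\Dcal^{S,\leq 0}$ is the aisle of a bounded t-structure in $\Dcal^b(tails(R))$, obtained from a shift of the standard one by finitely many HRS-tilts. For a perversity $p$, the duality $\Dbb$ exchanges the t-structures given by $p$ and by $\bar p$.
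\end{theorem}
\begin{proof}
Let $\Ucal_s=\Dcal^{S,\leq 0}\cap\Dcal_0^{\leq s}$. This is $\Dcal_0^{\leq s}$ for $s\ll 0$ and $\Dcal^{S,\leq 0}$ for $s\gg 0$. Suppose that $\Ucal_s$ is the aisle of a bounded t-structure with heart $\Bcal$, and that $\Tcal_{s+1}\neq 0$. We show that $\Tcal_{s+1}[-s]$ is a torsion class in $\Bcal$. The aisle of the corresponding HRS-tilt is then $\Ucal_{s+1}$, and the first assertion follows by induction.

Since $\Ucal_s[1]\subseteq\Dcal_0^{\leq s-1}$, the class $\Tcal_{s+1}[-s]$ lies in $\Bcal$. It is clearly closed under extensions. Consider an exact sequence $0\rightarrow F_1\rightarrow T[-s]\rightarrow F_2\rightarrow 0$ in $\Bcal$, with $T\in\Tcal_{s+1}$. For $i<s$, the object $H^i(F_2)$ embeds in $H^{i+1}(F_1)$, which lies in $\Tcal_{i+1}$. Thus $\tau^{\leq s-1}F_2$ lies in $\Ucal_s[1]$. Its natural map to $F_2$ is then zero, which forces $\tau^{\leq s-1}F_2=0$. So the sequence is the shift of an exact sequence in $tails(R)$. In particular, $\Tcal_{s+1}[-s]$ is closed under subobjects and quotients in $\Bcal$. It remains to prove that every object of $\Bcal$ satisfies the ascending chain condition on subobjects lying in $\Tcal_{s+1}[-s]$.

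Let $d$ be the largest dimension of an object of $\Tcal_{s+1}$, and consider the perversity
$$p(e)=s-\max(0,e-d-1),\quad\text{with}\quad\bar p(e)=-s-\min(e,d+1).$$
As $S$ is perverse, an object $N$ of dimension $e$ lies in $\Tcal_{p(e)}$. Hence $N[-i]\in\Ucal_s[1]$ for $i<p(e)$, and every $F$ in $\Bcal$ satisfies condition (1) of lemma \ref{coaisle}. It follows that
\begin{equation}\label{dual bounds}
\dim H^{-s-e}(\Dbb F)\leq e\quad\text{and}\quad\dim H^{-s-e+1}(\Dbb F)<e,\quad\text{for }0\leq e\leq d.
\end{equation}
Write $a_e(M)$ for the coefficient of $x^e$ in $P_M$. Let $T[-s]$ be a subobject of $F$ in $\Bcal$, with quotient $F'$, where $T\in\Tcal_{s+1}$ has dimension at most $e$ and $0\leq e\leq d$. Duality gives an exact sequence
$$H^{-s-e}(\Dbb F)\longrightarrow K^eT\longrightarrow H^{-s-e+1}(\Dbb F').$$
Since $T$ is good, (\ref{reciprocity}) gives $a_e(T)=a_e(K^eT)$. Applying (\ref{dual bounds}) to $F$ and to $F'$, we get
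$$a_e(T)\leq a_e(H^{-s-e}(\Dbb F)).$$

We now argue by induction on $e$, for all $F$ at once. Take a chain $T_1[-s]\subseteq T_2[-s]\subseteq\dots$ in $F$, with $T_l\in\Tcal_{s+1}$ of dimension at most $e$. The numbers $a_e(T_l)$ are nondecreasing and bounded, and they have a common denominator. So they are constant from some $l_0$ on. The objects $T_l/T_{l_0}$ then have dimension less than $e$, and they give a chain in $F/(T_{l_0}[-s])$. This chain is zero if $e=0$, and otherwise it stabilises by the induction hypothesis. This proves the first assertion. The second one is lemma \ref{coaisle}.
\end{proof}

For the perversity $p(d)=-d$, which is dual to the standard t-structure, the corresponding result for modules is in section 7 of \cite{YZ2}.

\section{Duality for noncommutative projective threefolds}
We drop the assumption of the previous section. The first lemma says that an object of dimension zero has sections in arbitrarily negative degrees.

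\begin{lemma}\label{lower}
If $\dim M=0$, then $K^0M\neq 0$.
\end{lemma}
\begin{proof}
Let $L=\Gamma_*M$. We must show that $L_j\neq 0$ for arbitrarily negative $j$. Suppose that the algebra $R$ is generated in degrees at most $c$. No nonzero element of $L$ is killed by $\mfrak$. Hence, in all large degrees, $L$ does not have $c$ consecutive zero components. By adjunction,
$$\Hom_{Gr(R)}(R_{\geq r}(r),L(m))\cong L_{m-r},\quad\forall r\geq 1.$$
By lemma \ref{truncations}, there is $N$ such that every $R_{\geq r}(r)$ has generators and relations in degrees between $0$ and $N$. So the left hand side does not change if $L(m)$ is replaced by $W_m=L(m)_{\geq 0}/L(m)_{>N}$.

Since $\dim M=0$, the modules $W_m$ with $m\geq 0$ have only finitely many dimension vectors. The graded $R$-module structures on a graded vector space with a fixed dimension vector form an affine algebraic set. Let $Y$ be the disjoint union of these finitely many sets, a noetherian topological space. A choice of basis of $W_m$ determines a point $y_m\in Y$. The closures of the sets $\{y_l:l\geq m\}$ form a descending chain, which stabilises at some $m_0$. Therefore a closed set which contains $y_m$ for all $m\gg 0$ also contains $y_{m_0}$.

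For $r\geq 1$, let $Z_r\subseteq Y$ be the set of modules $W$ such that $\Hom_{Gr(R)}(R_{\geq t}(t),W)\neq 0$ for some $t$ with $r\leq t<r+c$. Each of these spaces is the kernel of a matrix depending polynomially on $W$, so $Z_r$ is closed. We have $y_m\in Z_r$ if and only if $L_j\neq 0$ for some $j$ with $m-r-c<j\leq m-r$. For fixed $r$, this holds for all $m\gg 0$. It therefore holds for $m=m_0$ and every $r$, as wanted.
\end{proof}

Suppose that $R\neq\Kbb$ is prime, and put $g=\dim\Ocal$. By the graded Goldie theorem (\cite{GS}), $R$ has regular homogeneous elements of positive degree, and inverting them gives a graded simple artinian ring $Q$. In what follows, $f$ denotes such an element and $e$ its degree. We call an object \textit{small} if it has dimension less than $g$. The object $\Ocal_f=\pi(R/fR)$ is small, since its Hilbert polynomial is $P_\Ocal(x)-P_\Ocal(x-e)$.

\begin{remark}\label{small}
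For $M$ in $gr(R)$, the object $\pi M$ is small if and only if $M\otimes_RQ=0$. Indeed, if $M\otimes_RQ=0$, then $M$ is a quotient of a finite sum of shifts of modules $R/fR$. Otherwise, $Q$ embeds in a finite sum of shifts of $M\otimes_RQ$, and so a shift of $R$ embeds in a finite sum of shifts of $M$.

Let $B$ be a bimodule, finitely generated on each side. Its dimension is read from its Hilbert function, so it does not depend on the side. If $B$ is small, then some $f$ kills on the right a finite set of left generators of $B$, and hence $Bf=0$. By symmetry, $B$ is killed by a nonzero ideal on each side.
\end{remark}

The second lemma bounds the sections in negative degrees from above. It rests on the familiar boundedness of slopes of subsheaves.

\begin{lemma}\label{upper}
Let $R$ be prime, with $g=3$. If every nonzero subobject of $M$ has dimension $2$, then $\dim K^0M\leq 0$.
\end{lemma}
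\begin{proof}
For an object $N$ of dimension at most $2$, write $P_N=a(N)x^2+b(N)x+c(N)$. We first show that $b$ is bounded above on the subobjects $N'$ of $N$. We use induction on $a(N)$, which is possible by lemma \ref{hilbert}. If $N$ has a subobject $N_1$ with $0<a(N_1)<a(N)$, we apply the induction hypothesis to $N_1$ and to $N/N_1$. If it does not, there are two cases. Either $a(N')=a(N)$, and then $b(N')\leq b(N)$. Or $N'$ lies in the largest subobject $N_0$ of dimension at most $1$, and then $b(N')\leq b(N_0)$.

Fix $f$ and let $L=\Gamma_*M$. Suppose that $vf=0$ for some nonzero $v\in L_{-m}$, with $m\geq 0$. Then $\pi(vR)$ is a nonzero subobject of $M$ of the form $I(m)$, where $I$ is a quotient of $\Ocal_f$. We have
$$b(I(m))=b(I)+2m\,a(I).$$
By the first paragraph, $b(I(m))$ is bounded above and $b(I)$ is bounded below, independently of $v$ and $m$. Also, $a(I)$ is positive and has a bounded denominator. So $m$ is bounded above. Thus multiplication by $f$ embeds $L_{-m}$ in $L_{-m+e}$ for all $m\gg 0$, and $h^0(M(-m))$ is bounded as $m\rightarrow\infty$.
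\end{proof}

Let $B_i=H^{-i-1}(\omega)$. As a left module, this bimodule represents $K^i\Ocal$. The resolution $0\rightarrow R(-e)\rightarrow R\rightarrow R/fR\rightarrow 0$ gives an exact sequence in $tails(R^{op})$,
\begin{equation}\label{les}
\cdots\longrightarrow K^i\Ocal_f\longrightarrow\pi B_i\stackrel{\cdot f}{\longrightarrow}\pi B_i(e)\longrightarrow K^{i-1}\Ocal_f\longrightarrow\cdots.
\end{equation}
It allows us to reduce the problem to small objects, in any dimension.

\begin{proposition}\label{small to all}
Let $R\neq\Kbb$ be prime. If all small objects of $tails(R)$ are good, then all objects of $tails(R)$ are good.
\end{proposition}
\begin{proof}
Suppose that $g=0$. Then (a) is automatic. If the largest $c$ with $K^cM\neq 0$ were positive, remark \ref{corner} would contradict lemma \ref{lower} applied to $K^cM$. This proves (b).

Let $g\geq 1$. We first show that $\Ocal$ is good. By (\ref{les}), for $x\gg 0$ we have
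$$P_{\pi B_i}(x+e)-P_{\pi B_i}(x)\leq P_{K^{i-1}\Ocal_f}(x).$$
Since $\Ocal_f$ is good, this gives $\dim\pi B_i\leq i$. Now let $i>g$. Then $K^{i-1}\Ocal_f=0$ for every $f$. So $\dim\pi B_i\leq 0<g$, and every $f$ induces an epimorphism $\pi B_i\rightarrow\pi B_i(e)$. By remark \ref{small}, some $f$ kills $B_i$. Hence $\pi B_i=0$.

Finally, let $M$ be a module with $\dim\pi M=g$. Choose an exact sequence $0\rightarrow M'\rightarrow F\rightarrow M\rightarrow 0$ in $gr(R)$, with $F$ free. It splits over $Q$, so $(M\oplus M')\otimes_RQ$ has a homogeneous basis. Clearing denominators, we find a free submodule of $M\oplus M'$ with small quotient. Thus $\pi M\oplus\pi M'$ is good, and so is its summand $\pi M$, which has the same dimension.
\end{proof}

\begin{lemma}\label{amplitude}
Let $R\neq\Kbb$ be prime, with $g\leq 3$ and $\lcd R\leq 4$. Suppose that, over every proper factor ring of $R$, all objects on both sides are good. If $M$ is small, then every $K^iM$ is small, and $K^iM=0$ for $i\geq 3$.
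\end{lemma}
\begin{proof}
Let $T_i$ be the kernel of $B_i\rightarrow B_i\otimes_RQ$. It is a subbimodule, and it is small by remark \ref{small}. It contains the kernel of right multiplication by $f$ on $B_i$. Comparing Hilbert polynomials, the cokernel of this multiplication is small too. So $K^i\Ocal_f$ is small for all $i$, by (\ref{les}). For any small $M$, there is an exact sequence $0\rightarrow M'\rightarrow N\rightarrow M\rightarrow 0$, where $N$ is a finite sum of shifts of objects $\Ocal_f$. It gives exact sequences
$$K^{i+1}M'\longrightarrow K^iM\longrightarrow K^iN,$$
and the first assertion follows by descending induction on $i$.

As $\lcd R\leq 4$, the functors $K^i$ vanish for $i\geq 4$. Thus $K^3M$ embeds in $K^3N$, and $K^3\Ocal_f$ embeds in the object $T=\pi T_3$ of $tails(R^{op})$. It remains to see that $T=0$. By remark \ref{small}, $T$ is defined over a proper factor ring, so it is good. It has dimension at most $2$, and hence $(\Dbb T)[-3]$ has cohomology in positive degrees only. Since $\Dbb\Ocal$ has no cohomology in degrees below $-3$, we get
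$$\Hom(T,K^3\Ocal)\cong\Hom(T[3],\Dbb\Ocal)\cong\Hom(\Ocal,(\Dbb T)[-3])=0.$$
But $T$ is a subobject of $K^3\Ocal$, so $T=0$.
\end{proof}

\begin{proposition}\label{small good}
Under the hypotheses of lemma \ref{amplitude}, all small objects are good.
\end{proposition}
\begin{proof}
Throughout the proof, $M$ is a small object on either side. By lemma \ref{amplitude}, all the objects which appear below are small. So they have dimension at most $2$, and only $K^0$, $K^1$ and $K^2$ can be nonzero on them. The only possible differentials in (\ref{ss}) are then the maps $K^2K^bM\rightarrow K^0K^{b-1}M$. This gives
\begin{equation}\label{vanishing}
K^0K^2M=K^1K^2M=0,\qquad K^1K^0M=K^2K^0M=0,
\end{equation}
as well as a monomorphism and an epimorphism
\begin{equation}\label{edge}
K^2K^1M\hookrightarrow K^0K^0M,\qquad K^2K^2M\twoheadrightarrow K^0K^1M.
\end{equation}
We make one observation about (\ref{reciprocity}). If $N\neq 0$ is small and $K^1N=0$, then $P_N(-x)\geq 0$ for $x\gg 0$, and so $\dim N$ is even.

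\textit{Step 1: $K^2M$ is zero or has dimension $2$.} If it is nonzero, its dimension is even, by (\ref{vanishing}) and the observation. The dimension is not $0$, by (\ref{vanishing}) and lemma \ref{lower}.

\textit{Step 2: $\dim K^0M\leq 0$.} Let $N=K^0M$, and suppose that $\dim N>0$. Then $\dim N=2$, by (\ref{vanishing}) and the observation, and so $g=3$. Let $\bar N$ be the quotient of $N$ by its largest subobject of dimension at most $1$. The object $K^2\bar N$ embeds in $K^2N$, which is zero by (\ref{vanishing}). Hence
$$P_{\bar N}(-x)=P_{K^0\bar N}(x)-P_{K^1\bar N}(x).$$
By lemma \ref{upper}, the right hand side is bounded above as $x\rightarrow\infty$. The left hand side tends to $+\infty$, since $\dim\bar N=2$. This is a contradiction.

\textit{Step 3: $\dim K^1M\leq 1$.} Let $C=K^1M$. By (\ref{edge}) and step 2, we have $\dim K^2C\leq 0$. So $K^2C=0$, by step 1. Then $P_C(-x)=P_{K^0C}(x)-P_{K^1C}(x)$, which is bounded above as $x\rightarrow\infty$ by step 2. Hence $\dim C\neq 2$. This completes the proof of (a).

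\textit{Step 4: condition} (b). Suppose that $\dim M\leq 1$. By steps 2 and 3, the polynomial
$$P_{K^2M}(x)=P_M(-x)+P_{K^1M}(x)-P_{K^0M}(x)$$
has degree at most $1$. So $K^2M=0$, by step 1. If moreover $\dim M=0$, the same equation shows that $\dim K^1M\leq 0$. Also, $K^0K^1M=0$ by (\ref{edge}). Lemma \ref{lower} then gives $K^1M=0$.
\end{proof}

We can now prove the main theorem, which we state with all of its hypotheses.

\begin{theorem}\label{main}
Let $R$ be a noetherian connected graded $\Kbb$-algebra with a balanced dualising complex $\omega$. Suppose that $R$ is numerically finite, which holds if $\Kbb$ has characteristic zero, and that
$$\GK R\leq 4\quad\text{and}\quad\lcd R\leq 4.$$
Then $\omega$ is Auslander and Cohen-Macaulay. Moreover, for every perverse chain $S$, and in particular for the chain of every perversity, $\Dcal^{S,\leq 0}$ is the aisle of a bounded t-structure in $\Dcal^b(tails(R))$.
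\end{theorem}
\begin{proof}
By proposition \ref{num finite}, lemma \ref{good} and theorem \ref{perverse}, it is enough to show that all objects on both sides are good. Suppose not. Choose an ideal $I$ which is maximal among those for which $R/I$ has an object, on some side, that is not good. By (F3), the hypotheses pass to $R/I$, so we may assume that $I=0$. Clearly $R\neq\Kbb$.

Suppose that $JJ'=0$ for nonzero ideals $J$ and $J'$. Then every module, on either side, is an extension of modules over $R/J$ and $R/J'$, and all objects are good. Hence $R$ is prime. Propositions \ref{small good} and \ref{small to all} now show that all objects on both sides are good, a contradiction.
\end{proof}

\begin{remark}\label{sharp}
The bound on $\GK R$ cannot be raised. Let $E$ be a complex elliptic curve, $X=E\times E$, $\sigma(x,y)=(x,x+y)$ and $L$ a very ample line bundle on $X$. The twisted homogeneous coordinate ring $R$ of $(X,L,\sigma)$ is noetherian, with $tails(R)\cong coh(X)$ and $\GK R=5$ (\cite{AV}). It has a balanced dualising complex (\cite{Ye}) and $\lcd R=3$. So $\omega$ is not Cohen-Macaulay.

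The t-structures fail as well. Let $C=E\times\{0\}$. The degree of $L$ on $\sigma^j(C)$ grows quadratically in $j$, so every nonzero subsheaf of $\Ocal_C$ has dimension $3$ in $tails(R)$. Let $p(d)=\max(2-d,0)$, and suppose that $\Dcal^{p,\leq 0}$ is an aisle. Let $U\rightarrow\Ocal_C[-1]\rightarrow V\rightarrow U[1]$ be the truncation triangle. As $\Dcal^{p,\leq 0}$ contains $\Dcal_0^{\leq 0}$, we have $V\in\Dcal_0^{\geq 1}$. Thus $U$ lies in $\Dcal_0^{\geq 1}$, and $H^1(U)$ is a subsheaf of $\Ocal_C$ of dimension at most $1$, hence zero. So $U=T[-2]$, where $T$ has finite support. For each closed point $x\in C$ there is a nonzero map $\Ocal_x[-2]\rightarrow\Ocal_C[-1]$, and it must factor through $U$. This is impossible.
\end{remark}

\section{Perverse coherent t-structures in higher dimension}
The inductions of \cite{Zh} and of \cite{YZ1}, section 5, ask for a normal element, or for boundedness, in every prime factor ring. Theorem \ref{main} allows them to stop at dimension four. Recall that a graded prime ring is \textit{bounded} if each essential graded left or right ideal contains a nonzero ideal.

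\begin{theorem}\label{higher}
Let $R$ be a numerically finite noetherian connected graded algebra with a balanced dualising complex $\omega$. Suppose that every graded prime factor $R'\neq\Kbb$ of $R$ satisfies one of the following conditions:
\begin{enumerate}
\item $\GK R'\leq 4$ and $\lcd R'\leq 4$;
\item $R'$ has a nonzero homogeneous normal element of positive degree;
\item $R'$ is bounded.
\end{enumerate}
Then $\omega$ is Auslander and Cohen-Macaulay, and every perverse chain defines a bounded t-structure in $\Dcal^b(tails(R))$.
\end{theorem}
\begin{proof}
As in the proof of theorem \ref{main}, we may assume that $R\neq\Kbb$ is prime and that all objects over its proper factor rings are good. We must show that all objects over $R$ are good. Case (1) is theorem \ref{main}. In case (3), each generator of a small module is killed by an essential right ideal $fR$. So the module is killed by a nonzero ideal. Hence small objects are good, and proposition \ref{small to all} applies.

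In case (2) we argue as in \cite{YZ1}. Let $z$ be a nonzero normal element of degree $e>0$. As $R$ is prime, $z$ is regular and determines a graded automorphism of $R$. Let $M\neq 0$ be in $gr(R)$. The elements killed by a power of $z$ form a submodule which has a finite filtration by $R/(z)$-modules. So we may assume that $z$ acts injectively on $M$. There is then an exact sequence
$$0\longrightarrow M'(-e)\longrightarrow M\longrightarrow M/Mz\longrightarrow 0,$$
where $M'$ is the twist of $M$ by a graded automorphism. The module $M/Mz$ satisfies (\ref{module bounds}), and $\GK M/Mz=\GK M-1$. Since $E^i(M')$ and $E^i(M)$ have the same Hilbert function, the long exact sequence gives
$$\dim_\Kbb E^i(M)_{m+e}-\dim_\Kbb E^i(M)_m\leq\dim_\Kbb E^{i-1}(M/Mz)_m,\quad\forall m\in\Zbb.$$
The module $E^i(M)$ vanishes in very negative degrees. Summing these inequalities, we find that $\GK E^i(M)\leq i$, and that $E^i(M)=0$ whenever $E^{i-1}(M/Mz)=0$. So $M$ satisfies (\ref{module bounds}), and $\pi M$ is good.
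\end{proof}

A noetherian connected graded algebra $R$ is \textit{AS-Gorenstein of dimension $d$} if, on both sides, it has injective dimension $d$ and $\Ext^*_R(\Kbb,R)$ is one dimensional and concentrated in degree $d$. It then has a balanced dualising complex, which is $R[d]$ up to a shift of the grading and a twist by an automorphism (\cite{Ye}). In particular $\lcd R=d$. For such $R$, the two conditions on $\omega$ say that $R$ is Auslander-Gorenstein and Cohen-Macaulay, in the graded sense.

\begin{corollary}\label{gorenstein}
Let $R$ be a noetherian AS-Gorenstein algebra of dimension $d$. Suppose that $\Kbb$ has characteristic zero or that $R$ is AS-regular. Let $z_1,\dots,z_c$, with $c\geq 0$, be a regular normalising sequence of homogeneous elements of positive degree. If
$$d\leq c+4\quad\text{and}\quad\GK R\leq c+4,$$
then $R$ is Auslander-Gorenstein and Cohen-Macaulay, $\GK R=d$, and every perverse chain defines a bounded t-structure in $\Dcal^b(tails(R))$.
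\end{corollary}
\begin{proof}
By Rees' lemma, $\bar R=R/(z_1,\dots,z_c)$ is AS-Gorenstein of dimension $d-c$ (see \cite{Le}, section 3). So $\lcd\bar R\leq 4$. Comparing Hilbert series, $\GK\bar R=\GK R-c\leq 4$. Let $P$ be a graded prime ideal of $R$. If $P$ contains all the $z_j$, then $R/P$ is a factor of $\bar R$ and satisfies condition (1) of theorem \ref{higher}. Otherwise, the first $z_j$ which is not in $P$ gives a nonzero normal element of $R/P$. Hence proposition \ref{num finite} and theorem \ref{higher} apply. The equality $\GK R=d$ is the Cohen-Macaulay condition for the module $R$.
\end{proof}

\begin{remark}
If $R$ is Koszul and AS-regular of dimension $d$, the inverse of its Hilbert series is a polynomial of degree $d$, and so $\GK R\leq d$. The hypothesis on $\GK R$ in the corollary is then superfluous. For instance, a noetherian Koszul AS-regular algebra of dimension five with a regular homogeneous normal element of positive degree is Auslander regular and Cohen-Macaulay, and its Hilbert series is $(1-t)^{-5}$. The hypersurface cut out by the normal element may be singular, reducible or nonreduced.
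\end{remark}

\end{document}
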